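\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}

\title{Incentive-Compatible Bandit Exploration at a Random Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner recommends actions to a stream of self-interested agents and learns from their rewards. Mansour, Slivkins and Syrgkanis proved that the planner can reach the optimal regret rates of multi-armed bandits with recommendations that every agent wishes to follow, while knowing very little about the agents' prior. We give a short proof of this theorem. A recommendation is incentive-compatible as soon as its expected regret falls below a constant determined by the prior. Any no-regret algorithm meets this condition in every round, if it is given some initial samples and is run at a secret random speed. A pass/fail test on the arms suffices to collect these samples. The proof also yields an explicit additive constant that is independent of the time horizon.
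\end{abstract}

\section{Introduction}

A recommendation service learns about a restaurant, a route or a treatment only when somebody tries it. The person who tries it bears the risk, while those who come later enjoy the information. The service cannot order anyone to experiment, so it has to give advice that is worth following and that still leads to enough experiments.

\citet{MSS}, henceforth MSS, showed that this requirement costs only an additive term in regret. Their algorithm is \emph{detail-free}: it needs just a few coarse facts about what the agents believe. Our purpose is to prove this result more simply.

\subsection{Our model and scope}

We use the model of MSS as it stands. Agents arrive one at a time, know their place in line, and see only the action recommended to them. An algorithm is \emph{Bayesian incentive-compatible} (BIC) if no agent gains in expectation by departing from her recommendation.

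Our subject is the main theorem of MSS, the detail-free regret bound in their Section~6.\footnote{Section numbers refer to the May 2019 arXiv version.} We prove it with a different algorithm that has the same inputs and works under the same assumptions. MSS also have a separate reduction for fully known, possibly correlated priors, which we do not reprove.

\subsection{Our contributions}

\xhdr{Regret minimization.}
With $m$ actions and gap $\Delta$, our detail-free BIC algorithm has regret
\[
c_\mP+O\Big(\min\Big\{\frac{m\log t}{\Delta},\ \sqrt{mt\log t}\Big\}\Big)
\]
at all times $t\geq 2$ and for all mean rewards, where $c_\mP$ depends only on the prior (Theorem~\ref{thm:main}). The proof consists of three short lemmas and the textbook regret bound for UCB1.

\xhdr{Black-box reduction.}
The argument never looks inside UCB1. Under the same assumptions it makes any no-regret algorithm BIC, and at most doubles its regret on each instance, apart from an additive constant (Theorem~\ref{thm:reduction}).

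\subsection{Our techniques}

Consider an agent who plans to disobey whenever action $i$ is recommended. She never takes action $i$. Since $i$ may well be the best action, her expected regret is at least some constant $\gamma>0$. Thus a recommendation with expected regret at most $\gamma$ is automatically BIC.

Standard bandit algorithms have small regret on average over time, whereas we need it in each round. We therefore slow the algorithm down: round $s$ receives its choice number $\lceil\alpha s\rceil$, where $\alpha$ is drawn once, uniformly from $[\frac12,1]$. Each agent then faces an average of many choices, and no choice is used more than twice.

This handles all rounds after a constant one. The early choices are simulated on stored samples. We collect the samples by hiding exploration among exploitation, an idea that we take from MSS. Our exploitation rule is to go down the list of actions and recommend the first one that has not failed a fixed test.

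\section{Related work}

\xhdr{Exploration and incentives.}
The model originates with \citet{KMP}. A streamlined account of hidden exploration appears in \citet[Ch.~11]{book} and \citet{chapter}. It treats two arms, uses the exact prior, and loses a prior-dependent factor in regret. \citet{SS} show that Thompson Sampling is BIC after a warm start, using martingales and the FKG inequality. Their loss is additive and independent of the horizon, but their algorithm needs the prior and their guarantee concerns Bayesian regret. Neither approach gives the detail-free theorem, for which the only earlier proof we know is the original one. The idea of making a new arm attractive on the event that all earlier arms did badly is present in MSS, in \citet{CM} and in \citet{SS}.

\xhdr{Uncertain arrival times.}
It is known that incentives improve when agents are unsure of their place in line \citep{KMP,fiduciary}. The closest work to ours in this respect is \citet{RBR}. They derive approximate incentive-compatibility from weighted regret bounds, assuming diffuse beliefs about arrival times and a positive chance for each arm to be best. Our random speed creates a similar uncertainty for agents who know their arrival times, and our conclusion is exact BIC. Bounding the regret of a randomly selected past choice by the average regret is a standard device \citep[e.g.,][]{BMS}.

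\xhdr{Detailed comparison to MSS.}
Both proofs have two stages. In the first stage of MSS, the exploit arm is either arm $1$ or the newest arm. Justifying it requires an event that places all intermediate sample averages between these two, with safety margins. This event is then matched with its counterpart for the true means through Chernoff bounds, once for each possible recommendation. Our test concerns one arm at a time, so the conditioning factors across arms and a variance bound suffices.

The second stage of MSS is an elimination race. Its incentive analysis follows the confidence intervals through all phases and splits into cases by the size of the gap. Lemmas~\ref{lem:basic} and~\ref{lem:speed} replace this analysis with a few lines each. Moreover, the race needs $\Omega(\log T)$ initial samples for horizon $T$, so the threshold constructed in MSS grows with $T$. Ours does not.

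\section{Model and preliminaries}

There are $m\geq2$ actions, or \emph{arms}, and $T\geq 2$ rounds. In round $t$ the planner recommends an arm $I_t$ to a new agent, who chooses an arm and receives a reward. The planner observes both. The agent knows the prior, the algorithm and $t$, and observes only $I_t$.

\xhdr{Rewards.}
The vector $\mu=(\mu_1,\dots,\mu_m)$ of mean rewards is drawn from a prior $\mP$. Given $\mu$, each pull of arm $i$ yields an independent draw from a distribution $\mathcal D_i(\mu_i)$ with mean $\mu_i$. We write $\mu_i^0=\E[\mu_i]$ and number the arms so that $\mu_1^0\geq\dots\geq\mu_m^0$; ties are allowed. Throughout, we make the same assumption as the detail-free theorem of MSS:
\begin{itemize}
\item[(P)] Rewards belong to $[0,1]$, and $\mu_1,\dots,\mu_m$ are independent, each with support $[0,1]$.
\end{itemize}
Write $x_+=\max(x,0)$. By (P), we have $\mu_m^0>0$, and the following constants are positive:
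\begin{equation}\label{eq:constants}
\sigma=\tfrac12\min_j\,\E\big[(\mu_m^0/2-\mu_j)_+\big],
\qquad
\gamma=\min_i\,\E\big[(\mu_i-\max_{l\neq i}\mu_l)_+\big].
\end{equation}

\xhdr{Incentive-compatibility.}
For a random arm $I$, the gain from obeying recommendation $i$ rather than switching to $j$ is
\[
G_{ij}(I)=\E\big[(\mu_i-\mu_j)\,\one\{I=i\}\big].
\]

\begin{definition}
A random arm $I$ is \emph{BIC} if $G_{ij}(I)\geq0$ for all $i\neq j$. An algorithm is BIC if each $I_t$ is BIC when all earlier agents follow their recommendations.
\end{definition}

\xhdr{Regret.}
Let $\mu^*=\max_i\mu_i$ and $\Delta_i=\mu^*-\mu_i$. The \emph{gap} $\Delta$ is the smallest positive $\Delta_i$, and $\Delta_{\max}\leq 1$ is the largest. (If all means coincide, there is no regret to bound.) The \emph{ex-post regret} is
\[
R_\mu(t)=\sum_{s\leq t}\E[\mu^*-\mu_{I_s}\mid\mu],
\]
and its expectation over the prior is the \emph{Bayesian regret}. We write $R^\mA_\mu$ for the ex-post regret of a bandit algorithm $\mA$ run on its own, with no incentive constraints and no fixed horizon.

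The following bound is classical. Appendix~\ref{app:ucb} recalls the algorithm and the proof.

\begin{lemma}[\citealp{UCB}]\label{lem:ucb}
For $\mA=\mathrm{UCB1}$, all $\mu$ and all $t\geq1$,
\[
R^\mA_\mu(t)\leq\min\Big\{\frac{8m\ln(2t)}{\Delta},\ \sqrt{8mt\ln(2t)}\Big\}.
\]
\end{lemma}

\section{Basic technique: incentives from small regret}

We begin by replacing the $m(m-1)$ incentive constraints of a round with one sufficient condition.

\begin{lemma}\label{lem:basic}
Any random arm $I$ with $\E[\mu^*-\mu_I]\leq\gamma$ is BIC.
\end{lemma}

\begin{proof}
Fix $i\neq j$. Let $J=j$ if $I=i$, and $J=I$ otherwise. Since $J$ never equals $i$, we have $\mu^*-\mu_J\geq(\mu_i-\max_{l\neq i}\mu_l)_+$. Therefore
\[
G_{ij}(I)=\E[\mu_I-\mu_J]=\E[\mu^*-\mu_J]-\E[\mu^*-\mu_I]\geq\gamma-\gamma=0.\qedhere
\]
\end{proof}

\section{Ex-post regret bounds via a detail-free reduction}

\subsection{Results and discussion}

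\begin{theorem}\label{thm:main}
There is an algorithm with the following guarantees. Its only inputs are the order of the arms by prior mean, a number $\hat\mu>0$ and an integer $N\geq1$.
\begin{itemize}
\item[(a)] It is BIC whenever (P) holds, $\mu_m^0\leq\hat\mu\leq2\mu_m^0$ and $N\geq N_\mP$. The threshold $N_\mP$ depends only on the prior, and is given in \eqref{eq:threshold}.
\item[(b)] For all values of the inputs, all $\mu$ and all rounds $t$,
\[
R_\mu(t)\leq mN\Delta_{\max}+\min\Big\{\frac{16m\ln(2t)}{\Delta},\ 6\sqrt{mt\ln(2t)}\Big\}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
MSS express their bounds through $C_N=N+N^2(m-1)$. We have $mN\leq C_N$, and also $mN\leq2\sqrt{mC_N}\leq C_N\Delta+m/\Delta$. Hence part (b) implies both of their bounds for $t\leq T$:
\[
R_\mu(t)\leq C_N\Delta+\frac{O(m\log (TN))}{\Delta}
\qquad\text{and}\qquad
R_\mu(t)\leq C_N+O\big(\sqrt{mt\log(TN)}\big).
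\]
Their statement also lists $R_\mu(t)\leq t\Delta$. This has to be read as the trivial bound $t\Delta_{\max}$, with which it agrees for $m=2$. For $m\geq3$ no algorithm satisfies it literally. Indeed, some arm is chosen in round $1$ with probability at least $1/m$. Give this arm mean $0$, another arm mean $1$, and the rest mean $1-\Delta$, with $\Delta<1/m$. Then $R_\mu(1)>\Delta$.
\end{remark}

Since the algorithm sees the prior only through its inputs, part (a) can be applied to each agent's prior separately. This recovers the corollary drawn in MSS.

\begin{corollary}
The algorithm is BIC for agents with different, imperfectly known priors, provided that each agent knows that her prior agrees with the given order and meets the conditions of part (a).
\end{corollary}

The algorithm sets $k=\lfloor\sqrt N\rfloor$ and $\theta=\hat\mu/2$. It first runs a \emph{sampling stage}, which stores $k$ rewards of each arm, and then a \emph{simulation stage} with $\mA=\mathrm{UCB1}$. Its random choices are independent and hidden from the agents.

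\subsection{The sampling stage}

The arms are tested in order. An arm fails if its sample average is at most $\theta$. We exploit with the first arm that has not failed.

\begin{algo}[sampling stage; parameters $k,\theta$]\label{alg:sampling}
For $i=1,\dots,m$, run a phase of $k^2$ rounds:
\begin{enumerate}
\item Let $e_i$ be the smallest arm $j<i$ that has passed, or $e_i=i$ if there is none.
\item Select $k$ rounds of the phase uniformly at random. Recommend arm $i$ in these rounds and store the rewards. In the other rounds, recommend $e_i$ and discard the rewards.
\item Let $\bar r_i$ be the average of these $k$ stored rewards. Arm $i$ \emph{fails} if $\bar r_i\leq\theta$, and \emph{passes} otherwise.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:sampling}
Algorithm~\ref{alg:sampling} is BIC if $\mu_m^0/2\leq\theta\leq\mu_m^0$ and $k\geq1+\sigma^{-m}$.
\end{lemma}

\begin{proof}
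Let $F_j$ be the event that arm $j$ fails. We have
\[
(\theta-\mu_j)\,\one\{F_j\}\ \geq\ (\theta-\mu_j)_+-|\bar r_j-\mu_j|,
\]
because $\one\{F_j\}$ differs from $\one\{\mu_j\leq\theta\}$ only when $\theta$ lies between $\mu_j$ and $\bar r_j$. Rewards have variance at most $1$, so $\E|\bar r_j-\mu_j|\leq k^{-1/2}\leq\sigma$. Taking expectations and using \eqref{eq:constants}, we get
$\Pr(F_j)\cdot\E[\theta-\mu_j\mid F_j]\geq2\sigma-\sigma=\sigma$. Neither factor exceeds $1$, so
\begin{equation}\label{eq:fail}
\Pr(F_j)\geq\sigma
\qquad\text{and}\qquad
\E[\mu_j\mid F_j]\leq\mu_m^0-\sigma.
\end{equation}
In particular, failing lowers the expectation of $\mu_j$, and so passing cannot lower it.

Fix a phase $i$ and condition on $e_i=a$. This event says exactly that arms $1,\dots,a-1$ failed and, if $a<i$, that arm $a$ passed. The pairs $(\mu_j,\bar r_j)$ are independent across arms. Hence
\[
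\E[\mu_j\mid e_i=a]\quad
\begin{cases}
\leq\mu_m^0-\sigma&\text{if }j<a,\\
\geq\mu_a^0&\text{if }j=a,\\
=\mu_j^0&\text{if }j>a.
\end{cases}
\]
Arm $a$ has the largest of these values, so $e_i$ is BIC. Moreover, $\Pr(e_i=i)\geq\sigma^{i-1}$, so $G_{ij}(e_i)\geq\sigma^{i}\geq\sigma^m$ for all $j<i$.

A given round $t$ of the phase is selected with probability $1/k$, independently of $(\mu,e_i)$. Thus
\[
k\,G_{aj}(I_t)=(k-1)\,G_{aj}(e_i)+\one\{a=i\}\,(\mu_i^0-\mu_j^0).
\]
The last term can be negative only if $j<i=a$. In that case the sum is at least $(k-1)\sigma^m-1\geq0$.
\end{proof}

\subsection{The simulation stage}

We now run a bandit algorithm $\mA$ at a random speed. To keep its clock apart from ours, we speak of \emph{steps} of $\mA$, and write $a_n$ for the arm it chooses in step $n$.

\begin{algo}[simulation stage; inputs $\mA$ and $k$ stored rewards of each arm]\label{alg:speed}\leavevmode
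\begin{enumerate}
\item Perform steps $1,\dots,k$ of $\mA$ without any agents, answering each choice with the next unused stored reward of the chosen arm.
\item Draw $\alpha$ uniformly from $[\frac12,1]$. Label the remaining rounds $s=k+1,k+2,\dots$
\item In the round labeled $s$, recommend $a_n$ with $n=\lceil\alpha s\rceil$. If step $n$ has not been performed yet, obtain $a_n$ from $\mA$ and pass the agent's reward back to it. Otherwise discard the reward.
\end{enumerate}
\end{algo}

The index $\lceil\alpha s\rceil$ starts at $k+1$ or below and grows by at most one per round, so no step of $\mA$ is skipped.

\begin{lemma}\label{lem:speed}
Run Algorithm~\ref{alg:sampling} followed by Algorithm~\ref{alg:speed}. For every $\mu$:
\begin{itemize}
\item[(a)] the recommendation $I$ in the round labeled $s$ satisfies $\E[\mu^*-\mu_I\mid\mu]\leq2R^\mA_\mu(s)/s$;
\item[(b)] $R_\mu(t)\leq mk^2\Delta_{\max}+2R^\mA_\mu(t)$ for all $t$.
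\end{itemize}
\end{lemma}

\begin{proof}
Fix $\mu$, and let $\rho_n\geq0$ be the expected regret in step $n$ of an ordinary run of $\mA$. Whatever the value of $\alpha$, each step of our simulation receives a new independent reward of the chosen arm. So, given $\alpha$, the simulation is distributed as an ordinary run, and the round labeled $s$ has expected regret $\rho_{\lceil\alpha s\rceil}$.

The equation $\lceil\alpha s\rceil=n$ means that $n-1<\alpha s\leq n$, and it forces $n\leq s$. For fixed $s$ and $n$, it confines $\alpha$ to an interval of length $1/s$, which has probability at most $2/s$. Hence $\E[\rho_{\lceil\alpha s\rceil}]\leq\frac2s\sum_{n\leq s}\rho_n$, which is (a).

For fixed $\alpha$ and $n$, it confines $s$ to a half-open interval of length $1/\alpha\leq2$, which contains at most two integers. No label exceeds the number of its round, so the simulation stage contributes at most $2\sum_{n\leq t}\rho_n$ by round $t$. Adding the $mk^2$ rounds of the sampling stage gives (b).
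\end{proof}

\subsection{Wrapping up: proof of Theorem~\ref{thm:main}}

Part (b) follows from Lemma~\ref{lem:speed}(b) and Lemma~\ref{lem:ucb}, since $k^2\leq N$. For part (a), let $B=32m/\gamma^2$ and
\begin{equation}\label{eq:threshold}
N_\mP=\big\lceil\max\{1+\sigma^{-m},\ 2B\ln(4B)\}\big\rceil^2.
\end{equation}
If $N\geq N_\mP$, the sampling stage is BIC by Lemma~\ref{lem:sampling}. Every later round has a label $s>2B\ln(4B)$, so that $\ln(2s)\leq\ln(4B)+s/(2B)\leq s/B$. By Lemmas~\ref{lem:speed}(a) and~\ref{lem:ucb}, its expected regret is at most $\sqrt{32m\ln(2s)/s}\leq\gamma$. It is therefore BIC by Lemma~\ref{lem:basic}.\qed

\section{Extensions: other algorithms and fewer inputs}

\xhdr{Other algorithms.}
Lemmas~\ref{lem:basic} and~\ref{lem:speed}(a) show that the simulation stage is BIC whenever $\E[R^\mA_\mu(s)]\leq\gamma s/2$ for all $s>k$. We have thus proved the following.

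\begin{theorem}\label{thm:reduction}
Assume (P) and $\mu_m^0\leq\hat\mu\leq2\mu_m^0$. Replace UCB1 with any bandit algorithm $\mA$ whose Bayesian regret is $o(t)$. The resulting algorithm is BIC for all $N$ above a threshold that depends only on $\mP$ and $\mA$. It satisfies $R_\mu(t)\leq mN+2R^\mA_\mu(t)$ for all $\mu$ and $t$.
\end{theorem}

For example, Tsallis-INF has regret $O(\sqrt{mt})$ for all $\mu$ and $t$ \citep{ZS}. Using it removes the logarithm from the worst-case bound.

\xhdr{Fewer inputs.}
The parameter $\hat\mu$ is used only in the test. It can be avoided with the all-zeros event of \citet{SS}, at the price of a different threshold.

\begin{theorem}
Theorem~\ref{thm:main} holds, with another prior-dependent threshold $N_\mP$, for an algorithm whose only inputs are $N$ and the order of the arms.
\end{theorem}

\begin{proof}
Let $\ell=\lceil\ln k\rceil$. For each of the first $\ell$ stored rewards $r$ of arm $j$, toss a coin that shows $1$ with probability $r$ and $0$ otherwise. Let the arm fail if all coins show $0$, so that $\Pr(F_j\mid\mu)=(1-\mu_j)^\ell$. As $k\to\infty$, the norm $q_j=\E[(1-\mu_j)^\ell]^{1/\ell}$ tends to $1$, because $0$ is in the support of $\mu_j$. Using Jensen's inequality for the second claim, we get
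\[
\Pr(F_j)=q_j^\ell=k^{-o(1)},
\qquad
\E[1-\mu_j\mid F_j]=\frac{\E[(1-\mu_j)^{\ell+1}]}{q_j^\ell}\geq q_j.
\]
So $\E[\mu_j\mid F_j]\leq\mu_m^0/2$ for large $k$. Use these estimates in place of \eqref{eq:fail} in the proof of Lemma~\ref{lem:sampling}. For large $k$, they show that $e_i$ is BIC and that $G_{ij}(e_i)\geq\frac12\mu_m^0\,k^{-o(1)}\geq1/(k-1)$ for $j<i$. The rest of the argument is unchanged.
\end{proof}

\section{Conclusions and open questions}

Given initial samples, a random change of speed turns a regret bound into exact incentive-compatibility. The prior affects the regret only through the length of the sampling stage. Our bound on this length is exponential in $m$, as is that of MSS. \citet{SS} achieve polynomial length for many priors by using full knowledge of them, and it would be interesting to match this with a detail-free rule. We also do not know how far the sampling stage extends to correlated priors. The simulation stage already covers them, as long as $\gamma>0$.

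\appendix
\section{The regret of UCB1: proof of Lemma~\ref{lem:ucb}}\label{app:ucb}

The argument is that of \citet{UCB}. It uses the inequality of \citet{Hoeffding}: the average of $u$ independent variables in $[0,1]$ exceeds its mean by $x\geq 0$ or more with probability at most $e^{-2ux^2}$, and likewise in the other direction.

UCB1 first pulls each arm once. In each later step $n$ it pulls an arm with the largest \emph{index}. The index of an arm with $u$ previous pulls is its sample average plus the bonus $\sqrt{2\ln(n)/u}$.

Fix an arm $i$ with $\Delta_i>0$, and fix a best arm. Suppose that $i$ is pulled in step $n\leq t$ after more than $8\ln(t)/\Delta_i^2$ previous pulls, so that its bonus is at most $\Delta_i/2$. Then either the index of the best arm is at most $\mu^*$, or the sample average of $i$ exceeds $\mu_i$ by at least its bonus. By Hoeffding's inequality and a union bound over $u\leq n$, each of these events has probability at most $n\cdot n^{-4}$. The expected number $p_i$ of pulls of arm $i$ in $t$ steps thus satisfies
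\[
p_i\leq\frac{8\ln t}{\Delta_i^2}+1+\sum_{n\geq1}\frac{2}{n^3}\leq\frac{8\ln(2t)}{\Delta_i^2}.
\]
Consequently $\Delta_ip_i\leq8\ln(2t)/\Delta$ and $\Delta_ip_i\leq\sqrt{8p_i\ln(2t)}$. The lemma follows by summing over arms, since $R^\mA_\mu(t)=\sum_i\Delta_ip_i$ and $\sum_i\sqrt{p_i}\leq\sqrt{mt}$.\qed

\end{document}
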